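\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calP}{\mathcal P}
\newcommand{\calK}{\mathcal K}
\newcommand{\unc}{\mathbf u}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Discrete Hilbert transforms along variable curves]{Double logarithmic $\ell^p$ bounds for discrete Hilbert transforms along variable polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete singular Radon transforms along polynomial curves without linear term whose coefficients are arbitrary functions of the first variable. For every $p\in(1,\infty)$, a sum of $n$ dyadic pieces of such an operator has $\ell^p$ norm $O(\log^2 n)$, uniformly in the coefficients and the dimension. For the Hilbert transform along a variable parabola, truncated at $N$, this replaces a power of $\log N$ by a power of $\log\log N$. Boundedness uniformly in $N$ remains open for $p\neq2$.
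\end{abstract}

\maketitle

\section{Introduction}
Discrete singular Radon transforms along a fixed polynomial curve are bounded on $\ell^p$ for all $p\in(1,\infty)$, by a theorem of Ionescu and Wainger \cite{IW}. Much less is known when the curve changes from point to point. The basic example is
\begin{equation}\label{eq:model}
\sum_{m\neq0}\frac{f(x-m,\,y-v(x)m^2)}{m},\qquad (x,y)\in\ZZ^2,
\end{equation}
with an arbitrary function $v\colon\ZZ\to\ZZ$. Its Euclidean counterpart is bounded on $L^p(\RR^2)$ for all $p\in(1,\infty)$, as shown by Guo, Hickman, Lie and Roos \cite{GHLR}. The work of Krause and Roos \cite{KR1} gives the boundedness of \eqref{eq:model} on $\ell^2(\ZZ^2)$ and leaves the case $p\neq2$ open. We do not settle that problem in full. We prove the expected estimate, for all $p$ and all degrees, up to a double logarithm of the truncation parameter.

Fix $d\ge2$, $D\ge1$ and arbitrary functions $v_2,\dots,v_d\colon\ZZ\to\ZZ^D$, and put
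\[
\calP_x(m):=v_2(x)m^2+\dots+v_d(x)m^d .
\]
A finitely supported $\psi\colon\ZZ\to\CC$ defines an operator on functions on $\ZZ\times\ZZ^D$ by
\[
T_\psi f(x,y):=\sum_{m\in\ZZ}\psi(m)f(x-m,\,y-\calP_x(m)).
\]
The truncated Hilbert transform $H_N$ corresponds to $\psi(m)=m^{-1}\mathbf 1_{0<|m|\le N}$. The average $M_k$ corresponds to $\chi_k:=(2^{k+1}+1)^{-1}\mathbf 1_{[-2^k,2^k]}$.

We call $\psi$ a \emph{bump at scale} $k\in\NN$ if it is supported in $[-2^k,2^k]$ and
\[
\sum_{m\in\ZZ}|\psi(m+1)-\psi(m)|\le2^{-k}.
\]
It has \emph{mean zero} if $\sum_m\psi(m)=0$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p\in(1,\infty)$. Let $\calK\subset\NN$ be a finite set, and for each $k\in\calK$ let $\psi_k$ be a mean zero bump at scale $k$. Then
\[
\Big\|\sum_{k\in\calK}T_{\psi_k}f\Big\|_{\ell^p(\ZZ^{1+D})}\le C_{p,d}\log^2(|\calK|+1)\,\|f\|_{\ell^p(\ZZ^{1+D})}.
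\]
The constant does not depend on $D$ or on $v_2,\dots,v_d$.
\end{theorem}

The next theorem lists the consequences. Here $V^2$ is the $2$-variation seminorm.

\begin{theorem}\label{thm:cons}
Let $d\ge2$ and $p\in(1,\infty)$. The following estimates hold uniformly in $D$ and in the coefficients.
\begin{enumerate}
\item[(i)] If $\gamma>2|1-2/p|$ and $N\ge16$, then
\[
\|H_Nf\|_{\ell^p}\lesssim_{p,d,\gamma}(\log\log N)^\gamma\|f\|_{\ell^p}.
\]
\item[(ii)] If $N\ge16$, then
\[
\Big\|\sup_{N'\le N}|H_{N'}f|+V^2(H_{2^k}f:2^k\le N)+V^2(M_kf:2^k\le N)\Big\|_{\ell^p}\lesssim_{p,d}(\log\log N)^3\|f\|_{\ell^p}.
\]
\item[(iii)] If $\psi_k$ is a mean zero bump at scale $k$ for every $k\in\NN$, and $(a_k)\in\ell^r(\NN)$ for some $r<\infty$, then $\sum_ka_kT_{\psi_k}$ converges in the operator norm on $\ell^p$, and its norm is $O_{p,d,r}(\|a\|_{\ell^r})$.
\item[(iv)] If $v_2,\dots,v_d\colon\RR\to\RR^D$ are measurable, $\varepsilon>0$ and $n\in\NN$, then
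\[
\Big\|\int_{\varepsilon<|t|\le2^n\varepsilon}f(x-t,\,y-\calP_x(t))\frac{{\rm d}t}{t}\Big\|_{L^p(\RR^{1+D})}\lesssim_{p,d}\log^2(n+1)\,\|f\|_{L^p(\RR^{1+D})}.
\]
\end{enumerate}
\end{theorem}

To our knowledge, the best earlier estimate in the setting of (i) is $(\log N)^{|1-2/p|}$, even for \eqref{eq:model}. It comes from interpolating the $\ell^2$ bound with the trivial bounds on $\ell^1$ and $\ell^\infty$. Part (iii) involves no truncation, and the boundedness of \eqref{eq:model} would follow from its analogue for $r=\infty$ and finitely supported $(a_k)$. Part (iv) is of interest for $D\ge2$, since for a monomial in the plane \cite{GHLR} gives a bound without any loss.

\subsection{Historical background}
A Fourier transform in $y$ turns \eqref{eq:model} into a linearisation of the quadratic Carleson operator. On $\RR$, singular integrals modulated by polynomials without linear term were bounded by Stein and Wainger \cite{SW01}. On $\ZZ$, even monomials were treated by Krause and Roos \cite{KR1,KR2}, polynomials without linear term by Krause \cite{K}, and arbitrary polynomials by Fragkos and Krause \cite{FK}. These theorems hold for all $p\in(1,\infty)$, but they pass to $H_N$ through Plancherel's theorem, and so only for $p=2$.

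In the plane, the $L^p$ theory of Hilbert transforms along lines and curves depending on one variable goes back to Bateman and Thiele \cite{BT} and to \cite{GHLR}. Both papers use a Littlewood--Paley decomposition in $y$. One decomposition serves all $x$, because the sets $\{\eta\in\RR:|v(x)\eta|\le\delta\}$ are nested. On the integers these sets become Bohr sets $\{\eta\in\TT:\|v(x)\eta\|\le\delta\}$, which for different $x$ may be nearly independent. Something similar happens in $\RR^D$ when $D\ge2$.

We therefore use two different decompositions. The input is decomposed in the frequency dual to $x$, and the output in the frequencies $v_j(x)\cdot\eta$. Both come from the discrete Littlewood--Paley theory that Mirek \cite{M} derived from the Ionescu--Wainger theorem. The terms in which the two scales differ form a triangular sum, and the dyadic argument behind the bound of Kwapie\'n and Pe{\l}czy\'nski \cite{KP} for triangular truncation applies to them.

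The diagonal terms are handled by the bootstrap of Nagel, Stein and Wainger \cite{NSW}, developed further in \cite{DR,MSZ2}. S{\l}omian \cite{S} combined this bootstrap with discrete Littlewood--Paley theory and the Rademacher--Menshov inequality for translation invariant discrete averages, and we use the same combination in Section~\ref{sec:boot}. The minor arc bound in Lemma~\ref{lem:minor} is a $TT^*$ estimate of the kind proved in \cite{SW01,KR1,K}. We include its proof.

\section{Preliminaries}
\subsection{Basic notation}
We set $\NN=\{1,2,\dots\}$, $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi it}$. The distance from a real number $t$ to $\ZZ$ is $\|t\|$. The $\ell^p$ norm of a function and the $\ell^p\to\ell^p$ norm of an operator are both written $\|\cdot\|_p$. Unless indicated otherwise, constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $p$ and $d$. Vectors in $\RR^{d-1}$ are indexed by $j=2,\dots,d$, and $\Gamma(t):=(t^2,\dots,t^d)$. For a finite sequence,
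\[
V^2(z_i):=\sup_{i_0<\dots<i_J}\Big(\sum_{l=1}^J|z_{i_l}-z_{i_{l-1}}|^2\Big)^{1/2}.
\]
A bump $\psi$ at scale $k$ satisfies $|\psi|\le2^{-k-1}$, and hence $|\psi|\le2\chi_k$. The function $\chi_k$ is a bump at scale $k$, and $(\chi_k-\chi_{k+1})/3$ is a mean zero bump at scale $k+1$.

\subsection{Symbols}
Let $\sigma(\xi,\lambda)=\sum_{m,u}\kappa(m,u)e(\xi m+\lambda\cdot u)$ be a function on $\TT\times\TT^{d-1}$, where $\kappa\in\ell^1(\ZZ\times\ZZ^{d-1})$. Define
\[
\Op(\sigma)f(x,y):=\sum_{m,u}\kappa(m,u)f\Big(x-m,\,y-\sum_{j=2}^du_jv_j(x)\Big).
\]
Each summand composes $f$ with a bijection of $\ZZ^{1+D}$, so $\|\Op(\sigma)\|_p\le\|\kappa\|_1$. We have $T_\psi=\Op(\mathfrak m_\psi)$, where
\[
\mathfrak m_\psi(\xi,\lambda):=\sum_m\psi(m)e(\xi m+\lambda\cdot\Gamma(m)).
\]
If $a$ depends only on $\lambda$ and $b$ only on $\xi$, then the definition gives
\begin{equation}\label{eq:calc}
\Op(a\sigma b)=\Op(a)\Op(\sigma)\Op(b),
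\end{equation}
with the factors in this order. For such symbols we write $a$ and $b$ in place of $\Op(a)$ and $\Op(b)$. Their $\ell^p$ operator norms are at most their norms as Fourier multipliers on $\ell^p(\ZZ^{d-1})$ and $\ell^p(\ZZ)$, respectively. For $b$ this is clear. For $a$ it is the transference theorem of Coifman and Weiss \cite{CW}, applied for each fixed $x$ to the action of $\ZZ^{d-1}$ on $\ZZ^D$ by the translations $\sum_ju_jv_j(x)$.

For $g\in\ell^2(\ZZ)$ let
\[
S_\lambda[\sigma]g(x):=\sum_{m,u}\kappa(m,u)e(\lambda\cdot u)g(x-m)
\]
be the convolution operator with multiplier $\sigma(\cdot,\lambda)$. If $g_\eta(x)=\sum_yf(x,y)e(y\cdot\eta)$, then the same partial Fourier transform of $\Op(\sigma)f$ equals $S_\lambda[\sigma]g_\eta(x)$ with $\lambda_j=v_j(x)\cdot\eta$. Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\|\Op(\sigma)\|_2\le\sup_{\|g\|_2=1}\Big\|\sup_\lambda|S_\lambda[\sigma]g|\Big\|_2 .
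\end{equation}
To discretise the supremum we note that, if $\psi$ is supported in $[-2^k,2^k]$ and $|\lambda_j-\lambda_j'|\le\epsilon2^{-jk}$ for all $j$, then
\begin{equation}\label{eq:lip}
\big|S_\lambda[\mathfrak m_\psi]g-S_{\lambda'}[\mathfrak m_\psi]g\big|\lesssim\epsilon\,|\psi|*|g| .
\end{equation}

\subsection{Ionescu--Wainger multiplier theorem}
The following theorem originates in \cite{IW}. It is proved in \cite[Section 2]{MSZ3} with an additional factor $\log R$, which was removed by Tao \cite{T}.

\begin{theorem}\label{thm:IW}
For every $\varrho\in(0,1)$ there are sets $P_R\subset\NN$, $R\in\NN$, closed under taking divisors, with
\[
\{1,\dots,R\}\subseteq P_R\subseteq[1,C_\varrho e^{R^\varrho}],
\]
and with the following property. Let $r,\nu\in\NN$, let $R$ be large in terms of $\varrho,r,\nu$, and put $\Sigma^\nu:=\bigcup_{q\in P_R}q^{-1}\ZZ^\nu$. Let $\Theta$ be a Fourier multiplier on $L^{2r}(\RR^\nu)$ of norm at most $1$, supported where $|\xi|_\infty<\frac12e^{-R^{2\varrho}}$. Then
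\[
\Theta^\sharp(\xi):=\sum_{b\in\Sigma^\nu}\Theta(\xi-b)
\]
is a Fourier multiplier on $\ell^p(\ZZ^\nu)$ of norm $O_{\varrho,r,\nu}(1)$ for all $p\in[(2r)',2r]$.
\end{theorem}

\subsection{Exponential sums and oscillatory integrals}
We use Weyl's inequality in its inverse form.

\begin{lemma}\label{lem:weyl}
There is $C_0=C_0(d)$ such that the following holds. Let $\psi$ be a bump at scale $k$, let $0<\delta\le1/2$, and suppose that
\[
\Big|\sum_m\psi(m)e(\alpha_1m+\dots+\alpha_dm^d)\Big|\ge\delta .
\]
Then some positive integer $q\le\delta^{-C_0}$ satisfies $\|q\alpha_j\|\le\delta^{-C_0}2^{-jk}$ for $1\le j\le d$.
\end{lemma}

Indeed, summation by parts gives an interval in $[-2^k,2^k]$ on which the unweighted sum has modulus at least $\delta2^k$, and \cite[Proposition 4.3]{GT} applies to it.

For a finitely supported $\psi$ and $(\zeta,\beta)\in\RR\times\RR^{d-1}$, put
\[
J_\psi(\zeta,\beta):=\int_\RR\psi(\lceil t\rceil)\,e(\zeta t+\beta\cdot\Gamma(t))\,{\rm d}t .
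\]
Let $\psi$ be a bump at scale $k$ and let $\tau=2^k|\zeta|+\sum_j2^{jk}|\beta_j|$. Van der Corput's lemma \cite[Chapter VIII]{St} gives
\begin{equation}\label{eq:vdc}
|J_\psi(\zeta,\beta)|\lesssim\tau^{-1/d}.
\end{equation}
If $\psi$ has mean zero, then also $|J_\psi|\lesssim\tau$. Moreover, $J_\psi$ is the Fourier transform of a measure dominated by a multiple of an average along the moment curve, and the maximal function along that curve is bounded \cite{SW78}. The theorem of Duoandikoetxea and Rubio de Francia \cite{DR}, in its form for non-isotropic dilations, therefore gives the following standard fact.

\begin{lemma}\label{lem:cont}
Let $\psi_k$ be mean zero bumps at finitely many distinct scales $k$, and let $|c_k|\le1$. Then $\sum_kc_kJ_{\psi_k}(\zeta,0)$ and $\sum_kc_kJ_{\psi_k}(0,\beta)$ are Fourier multipliers on $L^p(\RR)$ and $L^p(\RR^{d-1})$, respectively, of norm $O(1)$ for every $p\in(1,\infty)$.
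\end{lemma}

\subsection{Unconditional families of operators}
For a finite sequence $X=(X_i)_{i=1}^\nu$ of operators on $\ell^p$ we write
\[
\unc(X)=\unc(X_i):=\sup_{|c_i|\le1}\Big\|\sum_{i=1}^\nu c_iX_i\Big\|_p,\qquad\partial X_i:=X_i-X_{i+1},\qquad X_{\nu+1}:=0 .
\]
The adjoint sequence has the same constant $\unc$ on $\ell^{p'}$.

\begin{lemma}\label{lem:unc}
Let $p\in(1,\infty)$ and $\|A\|_p\le1$. Then
\begin{align}
\Big\|\Big(\sum_i|X_if|^2\Big)^{1/2}\Big\|_p&\lesssim\unc(X)\|f\|_p,\label{eq:sq}\\
\Big\|\sup_i|X_if|+V^2(X_if)\Big\|_p&\lesssim\log(\nu+1)\,\unc(\partial X)\|f\|_p,\label{eq:RM}\\
\unc(X_iAY_i)&\lesssim\log(\nu+1)\min\{\unc(X)\unc(\partial Y),\ \unc(\partial X)\unc(Y)\},\label{eq:tri}\\
\unc\big(\partial(X_iAY_i)\big)&\lesssim\log(\nu+1)\,\unc(\partial X)\unc(\partial Y).\label{eq:tri2}
\end{align}
\end{lemma}

\begin{proof}
Khintchine's inequality gives \eqref{eq:sq}. By the Rademacher--Menshov inequality \cite[Lemma 2.5]{MSZ2},
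\[
V^2(X_if:1\le i\le\nu+1)\lesssim\sum_{l\ge0,\ 2^l\le2\nu}\Big(\sum_{|I|=2^l}\Big|\sum_{i\in I}\partial X_if\Big|^2\Big)^{1/2},
\]
where $I$ runs over dyadic intervals. The left side also dominates $\sup_i|X_if|$, since $X_{\nu+1}=0$. Applying \eqref{eq:sq} for each $l$ proves \eqref{eq:RM}.

For \eqref{eq:tri} write $\sum_ic_iX_iAY_i=\sum_{i\le j}c_iX_iA\,\partial Y_j$. If $i<j$, there is exactly one dyadic interval $I$ whose left half $I^-$ contains $i$ and whose right half $I^+$ contains $j$. With independent random signs $\epsilon_I$, the intervals of a given length contribute
\[
\mathbb E\Big[\Big(\sum_I\epsilon_I\sum_{i\in I^-}c_iX_i\Big)A\Big(\sum_I\epsilon_I\sum_{j\in I^+}\partial Y_j\Big)\Big].
\]
This has norm at most $\unc(X)\unc(\partial Y)$. The terms $i=j$ are bounded in the same way, and there are $O(\log(\nu+1))$ lengths. The other bound in \eqref{eq:tri} is symmetric. Finally, \eqref{eq:tri2} follows from \eqref{eq:tri} and the identity
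\[
\partial(X_iAY_i)=(\partial X_i)AY_i+X_{i+1}A\,\partial Y_i. \qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cons}}
\subsection{Estimates for the minor arcs}
For $R\ge1$ and $k\in\NN$ define
\begin{align*}
\mathfrak M_k(R)&:=\{\lambda\in\TT^{d-1}:\text{some }1\le q\le R\text{ has }\|q\lambda_j\|\le R2^{-jk}\text{ for all }j\},\\
\mathfrak N_k(R)&:=\{\xi\in\TT:\text{some }1\le q\le R\text{ has }\|q\xi\|\le R2^{-k}\}.
\end{align*}
The next lemma is where the absence of a linear term is essential.

\begin{lemma}\label{lem:minor}
There is $c=c(d)>0$ such that every bump $\psi$ at scale $k$ and every $R\ge1$ satisfy
\[
\Big\|\sup_{\lambda\notin\mathfrak M_k(R)}|S_\lambda[\mathfrak m_\psi]g|\Big\|_2\lesssim R^{-c}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Put $N=2^k$. Choose $\lambda(x)\notin\mathfrak M_k(R)$ for each $x\in\ZZ$, take real representatives, and let $p_x(m)=\lambda(x)\cdot\Gamma(m)$. It suffices to bound the operator $Sg(x)=\sum_m\psi(m)e(p_x(m))g(x-m)$. The kernel of $SS^*$ is
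\[
K(x,x-u)=\sum_m\psi(u+m)\overline{\psi(m)}\,e\big(p_x(u+m)-p_{x-u}(m)\big).
\]
It vanishes for $|u|>2N$, and $|K|\le1/N$. Fix $x$ and $0<\delta\le1/2$, and let
\[
Z:=\{u:|K(x,x-u)|\ge\delta/N\}.
\]
We claim that, for some $C_1=C_1(d)$,
\begin{equation}\label{eq:claim}
|Z|\ge\delta N\quad\Longrightarrow\quad\lambda(x)\in\mathfrak M_k(\delta^{-C_1}).
\end{equation}
Below, $C$ denotes constants depending only on $d$. We may assume that $N$ exceeds any fixed power of $1/\delta$, as otherwise \eqref{eq:claim} holds with $q=1$ and a large $C_1$.

The function $m\mapsto N\psi(u+m)\overline{\psi(m)}$ is a bump at scale $k$. Since $p_{x-u}$ has no linear term, the coefficient of $m$ in the phase is $p_x'(u)$. By Lemma~\ref{lem:weyl} and the pigeonhole principle there are $q_1\le\delta^{-C}$ and $Z_1\subseteq Z$ with $|Z_1|\ge\delta_1N$, $\delta_1=\delta^C$, such that
\[
\|w(u)\|\le\delta^{-C}/N\quad(u\in Z_1),\qquad\text{where}\quad w(u):=q_1p_x'(u)=\sum_{j=1}^{d-1}\alpha_ju^j .
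\]

We now argue as in \cite[Lemma 4.5]{GT}. Let $M=\lceil100/\delta_1\rceil$. The Fej\'er kernel $F(t)=\sum_{|l|<M}(1-|l|/M)e(lt)$ is nonnegative, and $F(t)\ge M/3$ when $\|t\|\le1/(2M)$. Hence $\sum_{|u|\le2N}F(w(u))\ge33N$, while the frequency $l=0$ contributes at most $5N$. So $|\sum_{|u|\le2N}e(lw(u))|\ge N/M$ for some $0<l<M$. Lemma~\ref{lem:weyl}, applied to $\chi_{k+1}$, gives $q_2\le\delta^{-C}$ and real numbers $\beta_j$ with
\[
q_2\alpha_j\equiv\beta_j\pmod1,\qquad|\beta_j|\le\delta^{-C}N^{-j}.
\]

On $Z_1$ the real polynomial $\sum_{j=1}^{d-1}\beta_ju^j$ has modulus at most $\delta^{-C}$ and lies within $\delta^{-C}/N$ of $\ZZ$. It therefore lies within $\delta^{-C}/N$ of one fixed integer at $\delta^CN$ or more points. Among these choose $d$ points that are $\delta^CN$-separated. Lagrange interpolation at them gives $|\beta_j|\le\delta^{-C}N^{-j-1}$. Since $\alpha_{j-1}=q_1j\lambda_j(x)$, we obtain $\|d!\,q_1q_2\lambda_j(x)\|\le\delta^{-C}N^{-j}$ for $2\le j\le d$. This proves \eqref{eq:claim}.

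We may assume $R\ge2^{C_1}$ and take $\delta=R^{-1/C_1}$. Then $|Z|<\delta N$, so $\sum_u|K(x,x-u)|\le6\delta$ for every $x$. The kernel $K$ is Hermitian, so Schur's test gives $\|S\|_2^2\le6\delta$.
\end{proof}

\begin{lemma}\label{lem:local}
There is $c=c(d)\in(0,1/d]$ with the following property. Let $\psi$ be a bump at scale $k$ and let $R\ge1$. Let $\Psi(\lambda)$ and $\Phi(\xi)$ be smooth functions with values in $[0,1]$, equal to $1$ on $\mathfrak M_k(R)$ and $\mathfrak N_k(R)$, respectively. Then
\[
\|T_\psi-\Psi T_\psi\Phi\|_2\lesssim R^{-c}.
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is large. The operator $(1-\Psi)T_\psi$ is controlled by \eqref{eq:planch} and Lemma~\ref{lem:minor}. It remains to bound the right side of \eqref{eq:planch} for $\sigma=\mathfrak m_\psi(1-\Phi)$. By Lemma~\ref{lem:weyl}, $|\sigma|\le R^{-1/C_0}$ everywhere.

Let $R_1=R^{1/(4dC_0)}$. By Lemma~\ref{lem:minor}, the supremum over $\lambda\notin\mathfrak M_k(R_1)$ contributes a negative power of $R_1$. The set $\mathfrak M_k(R_1)$ has a net of $O(R_1^{3d})$ points with mesh $R_1^{-1}2^{-jk}$ in the $j$-th coordinate. Use \eqref{eq:lip} to pass to the net, and Plancherel's theorem at each of its points. The supremum over $\mathfrak M_k(R_1)$ then contributes
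\[
O\big(R_1^{-1}+R_1^{3d}R^{-1/C_0}\big)=O(R_1^{-1}). \qedhere
\]
\end{proof}

\subsection{Parameters and the discrete Littlewood--Paley theory}
Fix $p\in(1,\infty)$ and an integer $r\ge2$ with $(2r)'<p<2r$. By the Riesz--Thorin theorem there is $\theta\in(0,1]$ such that every operator $E$ satisfies
\begin{equation}\label{eq:RT}
\|E\|_p\le\|E\|_2^{\theta}\max\{\|E\|_{2r},\|E\|_{(2r)'}\}^{1-\theta}.
\end{equation}
With $c$ from Lemma~\ref{lem:local}, put $\omega=\lceil1/(c\theta)\rceil$ and $\varrho=1/(10\omega)$. For a large integer $n$ set
\[
h:=\lceil\omega\log_2n\rceil,\qquad R:=2^h,\qquad Q:=e^{3n^{1/10}},\qquad s:=\lceil n^{1/4}\rceil .
\]
We apply Theorem~\ref{thm:IW} with these $\varrho$, $r$ and $R$. Note that $R^\varrho\le2n^{1/10}$. Hence there is $n_0=n_0(p,d)$ such that for $n\ge n_0$ that theorem applies and
\begin{equation}\label{eq:par}
P_R\subseteq[1,Q],\qquad2^{2-s}<e^{-R^{2\varrho}},\qquad(2^hQ)^{10d^2}\le2^s,\qquad3s\le\sqrt n .
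\end{equation}
We assume $n\ge n_0$ until the end of Section~\ref{sec:boot}.

Fix a smooth function $\phi$ with $\mathbf 1_{[-1,1]}\le\phi\le\mathbf 1_{[-2,2]}$, and put
\[
\phi_l(\zeta):=\phi(2^l\zeta),\qquad\tilde\phi_l(\beta):=\prod_{j=2}^d\phi(2^{jl}\beta_j).
\]
For integers $l\ge s$ and a bump $\psi$, define
\begin{align*}
\Phi_l&:=\phi_l^\sharp,& U_\psi&:=\big(J_\psi(\cdot,0)\,\phi_s\big)^\sharp&&\text{(functions of $\xi$)},\\
\Psi_l&:=\tilde\phi_l^\sharp,& \tilde U_\psi&:=\big(J_\psi(0,\cdot)\,\tilde\phi_s\big)^\sharp&&\text{(functions of $\lambda$)}.
\end{align*}
Distinct points of $\Sigma^1$ or $\Sigma^{d-1}$ are $Q^{-2}$-separated, so the summands in each periodisation have disjoint supports. In particular $0\le\Phi_l,\Psi_l\le1$. The functions being periodised are Fourier transforms of measures of mass $O(1)$. By Theorem~\ref{thm:IW}, all four operators have norm $O(1)$ on $\ell^{2r}$, $\ell^{(2r)'}$ and $\ell^p$.

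For $k\ge\sqrt n$ our two Littlewood--Paley projections are
\[
\Delta_k:=\Phi_{k-h}-\Phi_{k+h},\qquad\tilde\Delta_k:=\Psi_{k-h}-\Psi_{k+h}.
\]

\subsection{Major arcs}
The Gauss sums will be produced by a single short average, the same for all scales. Let $\chi=2^{-s}\mathbf 1_{[1,2^s]}$ and $A:=T_\chi$. This operator is a contraction on every $\ell^p$.

\begin{proposition}\label{prop:dec}
Let $\psi$ be a bump at scale $k\ge\sqrt n$, and let $\mu=\sum_m\psi(m)$. Then
\[
T_\psi=\tilde\Delta_kT_\psi\Delta_k+W_\psi+E_\psi,\qquad\|E_\psi\|_p\lesssim1/n,
\]
where
\[
W_\psi:=\Psi_{k+h}AU_\psi+\tilde U_\psi A\Phi_{k+h}-\mu\Psi_{k+h}A\Phi_{k+h}.
\]
\end{proposition}

\begin{proof}
Write $X\approx Y$ if $\|X-Y\|_2\lesssim2^{-ch}$. The operator $E_\psi$ defined by the stated identity has norm $O(1)$ on $\ell^{2r}$ and $\ell^{(2r)'}$, and $2^{-c\theta h}\le1/n$. By \eqref{eq:RT} it suffices to show that $E_\psi\approx0$.

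The functions $\Psi_{k-h}$ and $\Phi_{k-h}$ equal $1$ on $\mathfrak M_k(R)$ and $\mathfrak N_k(R)$, respectively. Thus Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:four}
\begin{aligned}
T_\psi&\approx\Psi_{k-h}T_\psi\Phi_{k-h}\\
&=\tilde\Delta_kT_\psi\Delta_k+\Psi_{k+h}T_\psi\Phi_{k-h}+\Psi_{k-h}T_\psi\Phi_{k+h}-\Psi_{k+h}T_\psi\Phi_{k+h}.
\end{aligned}
\end{equation}
For $t\in\RR$ let $\Phi_l^t:=(e(\zeta t)\phi_l(\zeta))^\sharp$ and $\Psi_l^t:=(e(\beta\cdot\Gamma(t))\tilde\phi_l(\beta))^\sharp$. We claim that
\begin{equation}\label{eq:master}
\Psi_{l'}T_\psi\Phi_l\approx\int_\RR\psi(\lceil t\rceil)\,\Psi_{l'}^tA\Phi_l^t\,{\rm d}t,\qquad l,l'\in\{k-h,k+h\}.
\end{equation}

Both symbols vanish unless $\lambda=a+\beta$ with $a\in\Sigma^{d-1}$ and $|\beta_j|\le2^{1+j(h-k)}$ for all $j$. For such $\lambda$, by \eqref{eq:calc}, their difference is $\tilde\phi_{l'}(\beta)\sigma_{a,\beta}(\xi)$, where
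\[
\sigma_{a,\beta}(\xi):=\mathfrak m_\psi(\xi,a+\beta)\Phi_l(\xi)-\mathfrak m_\chi(\xi,a+\beta)\int_\RR\psi(\lceil t\rceil)\,e(\beta\cdot\Gamma(t))\,\Phi_l^t(\xi)\,{\rm d}t .
\]
This vanishes unless $\xi=b+\zeta$ with $b\in\Sigma^1$ and $|\zeta|\le2^{1+h-k}$, and then
\[
\sigma_{a,\beta}(\xi)=\phi_l(\zeta)\big(\mathfrak m_\psi(\xi,\lambda)-\mathfrak m_\chi(\xi,\lambda)J_\psi(\zeta,\beta)\big).
\]

The sequence $e(bm+a\cdot\Gamma(m))$ has a period at most $Q^2$. Let $G$ be its mean value. The sum of $e(bm+a\cdot\Gamma(m))-G$ over any interval is $O(Q^2)$. The derivative of $t\mapsto e(\zeta t+\beta\cdot\Gamma(t))$ is $O(2^{dh-k})$ for $|t|\le2^k+1$. Summation by parts therefore gives
\begin{align*}
\mathfrak m_\psi(\xi,\lambda)&=GJ_\psi(\zeta,\beta)+O(Q^22^{dh-k}),\\
\mathfrak m_\chi(\xi,\lambda)&=G+O(Q^22^{-s}+2^{s+dh-k}).
\end{align*}
By \eqref{eq:par} we conclude that $|\sigma_{a,\beta}|\lesssim2^{-s/2}$.

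Write $\sigma_{a,\beta}g$ for the action of this multiplier on $g\in\ell^2(\ZZ)$. If $|\beta_j-\beta_j'|\le2^{-h-jk}$ for all $j$, then, as in \eqref{eq:lip},
\[
|\sigma_{a,\beta}g-\sigma_{a,\beta'}g|\lesssim2^{-h}\Big(|\psi|*|\Phi_lg|+\chi*\int_\RR|\psi(\lceil t\rceil)|\,|\Phi_l^tg|\,{\rm d}t\Big).
\]
The function in parentheses is independent of $a,\beta,\beta'$ and has $\ell^2$ norm $O(\|g\|_2)$. There are at most $Q^d$ values of $a$ modulo $\ZZ^{d-1}$, and a net in $\beta$ with the above mesh has $O(2^{d^2h})$ points. By \eqref{eq:par} this makes $O(2^{s/10})$ pairs, so
\[
\Big\|\sup_{a,\beta}|\sigma_{a,\beta}g|\Big\|_2\lesssim(2^{-h}+2^{s/10}2^{-s/2})\|g\|_2\lesssim2^{-h}\|g\|_2 .
\]
Together with \eqref{eq:planch}, this proves \eqref{eq:master}.

For $|t|\le2^k+1$ we have the pointwise bounds
\[
|\Phi_{k+h}^t-\Phi_{k+h}|\lesssim2^{-h},\qquad|\Psi_{k+h}^t-\Psi_{k+h}|\lesssim2^{-h}.
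\]
Where $\phi_{k-h}\ne\phi_s$, or $\tilde\phi_{k-h}\ne\tilde\phi_s$, the quantity $\tau$ in \eqref{eq:vdc} is at least $2^h$. Hence, again pointwise,
\[
\Big|\int_\RR\psi(\lceil t\rceil)\Phi_{k-h}^t\,{\rm d}t-U_\psi\Big|\lesssim2^{-h/d},\qquad
\Big|\int_\RR\psi(\lceil t\rceil)\Psi_{k-h}^t\,{\rm d}t-\tilde U_\psi\Big|\lesssim2^{-h/d}.
\]
For a symbol depending only on $\xi$ or only on $\lambda$, a pointwise bound is also a bound for the $\ell^2$ operator norm. Inserting these estimates into \eqref{eq:master}, we find
\begin{gather*}
\Psi_{k+h}T_\psi\Phi_{k-h}\approx\Psi_{k+h}AU_\psi,\qquad
\Psi_{k-h}T_\psi\Phi_{k+h}\approx\tilde U_\psi A\Phi_{k+h},\\
\Psi_{k+h}T_\psi\Phi_{k+h}\approx\mu\Psi_{k+h}A\Phi_{k+h}.
\end{gather*}
By \eqref{eq:four}, $E_\psi\approx0$.
\end{proof}

\subsection{Bootstrap estimate for separated scales}\label{sec:boot}
\begin{proposition}\label{prop:sep}
Let $\nu\le n$, and let $\sqrt n\le k_1<\dots<k_\nu$ be integers with $k_{i+1}-k_i\ge2h$. If $\psi_i$ is a mean zero bump at scale $k_i$ for each $i$, then
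\[
\Big\|\sum_{i=1}^\nu T_{\psi_i}\Big\|_p\lesssim\log n .
\]
\end{proposition}

\begin{proof}
Put $L=\log n$. Throughout the proof, $\unc$ and $\partial$ refer to the index $i$.

\emph{Step 1: the one-sided symbols.} We claim that $\unc\lesssim1$ for each of the sequences
\begin{gather}
\Delta_{k_i},\quad\tilde\Delta_{k_i},\quad\partial\Phi_{k_i+h},\quad\partial\Psi_{k_i+h},\label{eq:fam1}\\
U_{\psi_i},\quad\tilde U_{\psi_i},\quad\partial U_{\chi_{k_i}},\quad\partial\tilde U_{\chi_{k_i}}.\label{eq:fam2}
\end{gather}
The term $i=\nu$ is bounded in every case and may be discarded.

The intervals $[k_i-h,k_i+h)$ are pairwise disjoint, and so are the intervals $[k_i+h,k_{i+1}+h)$. A combination of the members of one sequence in \eqref{eq:fam1}, with coefficients of modulus at most $1$, is thus the periodisation of a finite sum
\[
\sum_{l\ge s}c_l(\phi_l-\phi_{l+1})\qquad\text{or}\qquad\sum_{l\ge s}c_l(\tilde\phi_l-\tilde\phi_{l+1}),\qquad|c_l|\le1 .
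\]
By the Marcinkiewicz multiplier theorem these sums are multipliers on $L^{2r}$ of norm $O(1)$. For \eqref{eq:fam2} the corresponding bound is Lemma~\ref{lem:cont}, where for the last two sequences we write
\[
\chi_{k_i}-\chi_{k_{i+1}}=\sum_{k_i\le k<k_{i+1}}(\chi_k-\chi_{k+1}).
\]
The claim now follows from Theorem~\ref{thm:IW}.

\emph{Step 2: the triangular terms.} The bumps $\psi_i$ have $\mu=0$, and the bumps $\chi_{k_i}$ have $\mu=1$. Step 1, together with \eqref{eq:tri} for the former and \eqref{eq:tri2} for the latter, gives
\begin{equation}\label{eq:W}
\unc(W_{\psi_i})\lesssim L,\qquad\unc(\partial W_{\chi_{k_i}})\lesssim L .
\end{equation}

\emph{Step 3: the diagonal terms.} Let $B$ be the least constant such that
\[
\Big\|\Big(\sum_i|M_{k_i}g_i|^2\Big)^{1/2}\Big\|_p\le B\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_p
\]
for all $g_1,\dots,g_\nu$. Clearly $B\le\nu<\infty$. Let $\varphi_i$ be any bump at scale $k_i$, so that $|T_{\varphi_i}g|\le2M_{k_i}|g|$. For $|c_i|\le1$, the Cauchy--Schwarz and H\"older inequalities give
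\[
\Big|\sum_ic_i\langle\tilde\Delta_{k_i}T_{\varphi_i}\Delta_{k_i}f,g\rangle\Big|
\le2B\Big\|\Big(\sum_i|\Delta_{k_i}f|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_i|\tilde\Delta_{k_i}^*g|^2\Big)^{1/2}\Big\|_{p'}.
\]
By Step 1 and \eqref{eq:sq},
\begin{equation}\label{eq:diag}
\unc(\tilde\Delta_{k_i}T_{\varphi_i}\Delta_{k_i})\lesssim B .
\end{equation}

\emph{Step 4: the bootstrap.} Apply Proposition~\ref{prop:dec} to each $\chi_{k_i}$. The norms of the error terms have sum $O(1)$, and $\unc(\partial X)\le2\unc(X)$ for every sequence $X$. Hence \eqref{eq:W} and \eqref{eq:diag} give $\unc(\partial M_{k_i})\lesssim B+L$. By \eqref{eq:RM}, applied to the $M_{k_i}$ and to their adjoints,
\[
\Big\|\sup_i|M_{k_i}f|\Big\|_p\le K\|f\|_p,\qquad\Big\|\sup_i|M_{k_i}^*g|\Big\|_{p'}\le K\|g\|_{p'},
\]
with some $K$ satisfying $1\le K\lesssim L(B+L)$.

Suppose first that $p\le2$. The map $(g_i)\mapsto(M_{k_i}g_i)$ is a contraction on $\ell^p(\ell^p)$. By positivity, its norm on $\ell^p(\ell^\infty)$ is at most $K$. Interpolation gives $B\le K^{1-p/2}\le K^{1/2}$. If $p>2$, then $B$ is the norm of $(g_i)\mapsto(M_{k_i}^*g_i)$ on $\ell^{p'}(\ell^2)$. The adjoints are also positive contractions, so the same argument gives $B\le K^{1-p'/2}\le K^{1/2}$.

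In both cases $B^2\lesssim L(B+L)$. Since $B$ is finite, $B\lesssim L$.

Finally, apply Proposition~\ref{prop:dec} to each $\psi_i$. By \eqref{eq:W} and \eqref{eq:diag},
\[
\Big\|\sum_iT_{\psi_i}\Big\|_p\lesssim B+L+1\lesssim L. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Lambda(n)$ be the supremum of $\|\sum_{k\in\calK}T_{\psi_k}\|_p$ over all $D$, all coefficients, all sets $\calK$ with $|\calK|\le n$ and all mean zero bumps $\psi_k$. Trivially $\Lambda(n)\le2n$.

Let $n\ge n_0$. At most $\lfloor\sqrt n\rfloor$ elements of $\calK$ are smaller than $\sqrt n$. Split the other elements into residue classes modulo $2h$, and apply Proposition~\ref{prop:sep} to each class. As $h\lesssim\log n$, we get
\[
\Lambda(n)\le\Lambda(\lfloor\sqrt n\rfloor)+C\log^2n,\qquad n\ge n_0,
\]
with $C=C(p,d)$. Iteration gives $\Lambda(n)\le2n_0+\frac43C\log^2n$ for all $n\ge1$. \qed

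\subsection{Proof of Theorem~\ref{thm:cons}}
(i) For $1\le k\le\lceil\log_2N\rceil$, the function $(8m)^{-1}\mathbf 1_{2^{k-1}<|m|\le\min\{2^k,N\}}$ is a mean zero bump at scale $k$. The terms $m=\pm1$ contribute an operator of norm at most $2$. Theorem~\ref{thm:main} therefore gives
\[
\|H_N\|_{p_1}\lesssim_{p_1,d}(\log\log N)^2\qquad\text{for every }p_1\in(1,\infty).
\]
By \cite[Corollary 1.10]{FK}, the operator
\[
g\mapsto\sup_{N}\sup_{\deg P\le d}\Big|\sum_{0<|m|\le N}g(x-m)\frac{e(P(m))}{m}\Big|
\]
is bounded on $\ell^2(\ZZ)$. Hence $\|H_N\|_2\lesssim1$ by \eqref{eq:planch}. Interpolation between $2$ and $p_1$ gives the exponent $2|1-2/p|/|1-2/p_1|$, and we take $p_1$ close to $1$ or to $\infty$.

(ii) Up to constant factors, the differences $H_{2^k}-H_{2^{k-1}}$ and $M_k-M_{k+1}$ come from mean zero bumps. Multiplying such a bump by a number of modulus at most $1$ gives another one. So Theorem~\ref{thm:main} bounds the constant $\unc$ of both sequences of differences by $O((\log\log N)^2)$. The estimates for the variations, and for the corresponding dyadic maximal functions, follow from \eqref{eq:RM}. For the remaining truncations use $|H_{N'}f-H_{2^k}f|\lesssim M_{k+1}|f|$, valid for $2^k\le N'<2^{k+1}$.

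(iii) Suppose first that $a$ is finitely supported. Order the indices by decreasing $|a_k|$, and group together those with rank in $[2^j,2^{j+1})$, $j\ge0$. In that group $|a_k|\le2^{-j/r}\|a\|_{\ell^r}$. By Theorem~\ref{thm:main}, the group contributes $O((j+1)^22^{-j/r}\|a\|_{\ell^r})$, which is summable in $j$. Applying this bound to finite sections of the tails of a general $a$ proves convergence.

(iv) By density we may assume that $f\in C_c(\RR^{1+D})$. Suppose first that the $v_j$ are continuous. For $l\in\NN$ put $\delta=2^{-l}\varepsilon$ and
\[
f^{(l)}(x,y):=f(\delta x,\delta^{d+1}y),\qquad v_j^{(l)}(x):=\lfloor\delta^{j-d-1}v_j(\delta x)\rfloor,\qquad(x,y)\in\ZZ^{1+D},
\]
with the floor taken coordinatewise. For $|m|\le2^{l+n}$ we have
\[
\delta^{d+1}v_j^{(l)}(x)m^j=v_j(\delta x)(\delta m)^j+o(1)
\]
uniformly as $l\to\infty$. Apply Theorem~\ref{thm:main} to $f^{(l)}$, the coefficients $v_j^{(l)}$ and the kernel $m^{-1}\mathbf 1_{2^l<|m|\le2^{l+n}}$, which involves $n$ scales. The resulting sum differs from the integral in (iv), evaluated at $(\delta x,\delta^{d+1}y)$, by $o(1)$ uniformly. After rescaling, its support stays in a fixed compact set. Multiplying the $p$-th power of the inequality by $\delta^{1+(d+1)D}$ and letting $l\to\infty$ proves (iv) in this case. Measurable coefficients are almost everywhere limits of continuous ones, so the general case follows from Fatou's lemma. \qed

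\subsection{Comments and remarks}
\begin{enumerate}
\item One logarithm in Theorem~\ref{thm:main} comes from separating the scales. The other is present already in the triangular sums $\sum_k\Psi_{k+h}AU_{\psi_k}$, and we do not know how to remove it. On $\ell^2$ one can fix the frequency $\eta$ dual to $y$, and the factors $\Psi_{k+h}$ then act as a truncation of the sum at a scale depending on $x$ and $\eta$. We have no substitute for this step when $p\ne2$.
\item Lemma~\ref{lem:minor} has no analogue when $\calP_x$ may contain a variable linear term, because of modulation invariance. Our argument therefore does not cover the discrete counterpart of the Bateman--Thiele theorem.
\end{enumerate}

\end{document}
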